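\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
{\LARGE\bf Exact amplitudes for the filled area, covering disk and
covering square of critical clusters\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In two dimensions the density of critical clusters with area above $A$
decays as $C/A$, where the universal constant $C$ depends on how area is
measured. Cardy and Ziff found $C$ for the area enclosed by the hull, and
quoted numerical estimates for three other measures. We derive all three
for percolation: $C=\sqrt3/16\pi$ for the area inside the
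Grossman--Aharony perimeter, $C=35\sqrt3/192\pi$ for the covering disk,
and a closed form involving $\Gamma(1/4)$ for the covering square. These
values are proved for site percolation on the triangular lattice. They are
cases of one formula, valid in the scaling limit for every measure that
depends only on the outer boundary. For the loop ensembles $\CLE_\kappa$,
$4<\kappa<8$, which describe Fortuin--Kasteleyn clusters, we prove that
filling the fjords multiplies the Cardy--Ziff amplitude by exactly
$\kappa/4$.
\end{abstract}

\section{Introduction.}

The amplitude of the mass distribution of critical clusters depends on the
lattice. This dependence disappears when clusters are sorted by a
Euclidean area instead \cite{ZLK}. The number per unit area of clusters
whose area exceeds $A$ then behaves as
\begin{equation}
N(A)\sim C/A ,
\end{equation}
and $C$ depends only on the universality class and on the way an area is
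assigned to a cluster.

Cardy and Ziff \cite{CZ} computed $C$ for the area enclosed by the hull.
For Fortuin--Kasteleyn (FK) clusters of the $Q$-state Potts model, with
$\sqrt Q=-2\cos\pi g$ and $\frac12<g<1$, their Coulomb gas result is
\begin{equation}\label{hull}
C_{\rm hull}=\frac{(g-1)\cot\pi g}{4\pi g}.
\end{equation}
For percolation, $g=\frac23$, this is $1/8\sqrt3\pi$. They list three more
measures. The first is the area inside the accessible perimeter of
Grossman and Aharony \cite{GA}, which closes off fjords with narrow
entrances; we call it the \emph{filled} area. The others are the areas of
the smallest covering disk and of the smallest covering square with sides
parallel to the axes. For percolation they quote the estimates $0.037$,
$0.104$ and $0.115$, and note that the second is close to $5/48$. None of
the three is derived there.

The scaling limit of the hulls has since been described by the conformal
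loop ensemble $\CLE_\kappa$ with $\kappa=4/g$ \cite{Sh,CN}. In that setting
(\ref{hull}) follows from the conformal radius formula of Schramm,
Sheffield and Wilson \cite{SSW}. Filled loops are harder to count, because
a loop can cut a point off from infinity without winding around it. Nolin,
Qian, Sun and Zhuang \cite{NQSZ} analysed the exploration up to the first
loop that cuts off the origin in either way, and obtained the backbone
exponent; see also \cite{MW}. Werner \cite{We} showed that the outer
boundaries of percolation clusters and of Brownian loops define the same
measure up to a constant factor, which his argument leaves undetermined.
We know of no earlier derivation of this factor or of the three
amplitudes.

To state the results, let $F(\gamma)$ be the filling of a loop $\gamma$,
that is, the complement of the unbounded component of
$\mathbb C\setminus\gamma$. Let $H(\gamma)$ be the set of points around
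which $\gamma$ winds. An \emph{area measure} is a measurable function
$S(\gamma)\ge0$ that is translation invariant and satisfies
$S(s\gamma)=s^2S(\gamma)$. By scaling, the mean number per unit area of
loops of whole-plane $\CLE_\kappa$ with $S>A$ is exactly $2C_S/A$ for a
constant $C_S$. The factor $2$ is there because both external and internal
hulls are loops, as in \cite{CZ}. Thus $C_{\rm hull}$ belongs to $S=|H|$
and $C_{\rm fill}$ to $S=|F|$.

\begin{theorem}\label{T1}
For $4<\kappa<8$ and $g=4/\kappa$,
\begin{equation}
C_{\rm fill}=\frac\kappa4\,C_{\rm hull}=\frac{(g-1)\cot\pi g}{4\pi g^2}.
\end{equation}
\end{theorem}

\noindent For the values of $\kappa$ that belong to $Q=1,2,3$ this gives
\begin{align}
C_{\rm fill}&=\sqrt3/16\pi=0.034458\ldots &&(\text{percolation}),\label{fillperc}\\
C_{\rm fill}&=1/9\pi=0.035367\ldots &&(\text{FK clusters, }Q=2),\\
C_{\rm fill}&=3\sqrt3/50\pi=0.033079\ldots &&(\text{FK clusters, }Q=3).
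\end{align}

\begin{theorem}\label{T2}
Let $\kappa=6$, and let $b$ be a standard planar Brownian bridge of
duration $1$. For every area measure that depends only on $F(\gamma)$,
\begin{equation}\label{master}
C_S=\frac{5\sqrt3}{16\pi^2}\,\E S(b).
\end{equation}
For the convex hull, the covering disk and the covering square,
\begin{align}
C_{\rm convex}&=\frac{5\sqrt3}{48\pi}=0.057430\ldots,\label{conv}\\
C_{\rm disk}&=\frac{35\sqrt3}{192\pi}=0.100502\ldots,\label{disk}\\
C_{\rm square}&=\frac{5\sqrt3}{16\pi^2}
\left(\frac\pi4+\frac{\Gamma(1/4)^8}{768\pi^3}\right)=0.111834\ldots.\label{square}
\end{align}
\end{theorem}

\noindent In particular $C_{\rm disk}$ is not $5/48$.

\begin{theorem}\label{T3}
Consider critical site percolation on the triangular lattice, drawn as a
black and white colouring of hexagons. Fix $j\ge1$, and define the filled
area of a cluster as the area of the filling of all hexagons within graph
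distance $j$ of it. For the filled area, convex hull, covering disk and
covering square of the black clusters, $AN(A)$ converges as $A\to\infty$
to the constants (\ref{fillperc}), (\ref{conv}), (\ref{disk}) and
(\ref{square}).
\end{theorem}

The main step is an exact identity for a single SLE curve, obtained by
comparing a winding martingale with time reversal. The idea comes from
Miller and Sheffield \cite[Sec.~4]{IG3}, who used reversibility to find a
left-passage probability for an SLE that fills both boundary arcs. A
by-product is that the outermost loop cutting off a point winds around it
with probability $4/\kappa$. The same number appears on letting
$\rho\downarrow\kappa/2-4$ in a formula of Liu, Sun, Yu and Zhuang
\cite{LSYZ} for boundary loop ensembles. That endpoint lies outside their
range, and we do not use their formula.

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} prove the three theorems in
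turn, and Section \ref{sec4} ends with a comparison with the published
estimates. Section \ref{sec5} gives conclusions. A topological point is
left to the Appendix.

\section{Calculation of $C$ for the filled area.}\label{sec2}

We first count the loops that cut off a given point, and then convert that
count into an amplitude. Throughout, $4<\kappa<8$ and
\[
a=\kappa/4-1 .
\]
A \emph{bubble} of a curve is a component of its complement in the domain.
We use the following known facts about chordal SLE from $x$ to $y$.
\begin{enumerate}
\item[(i)] \emph{Reversibility} \cite[Thm.~1.2]{IG3}. For
$\rho\ge\kappa/2-4$, with the force point next to $x$, the law of
$\SLE_\kappa(\rho)$ is invariant under time reversal composed with an
anticonformal map that exchanges $x$ and $y$.
\item[(ii)] \emph{Duality} \cite[Thm.~1.4 and Sec.~7]{IG1}. For
$\SLE_\kappa$ and $\SLE_\kappa(\kappa-6)$ in a Jordan domain, all bubbles
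are Jordan domains, and the left and right boundaries of the Loewner hull
are at all times simple curves.
\item[(iii)] \emph{Conditioning on one boundary}
\cite[Props.~7.30--7.31]{IG1}. The right boundary of an $\SLE_\kappa$
avoids the left boundary arc. Given the right boundary, the curve is an
$\SLE_\kappa(\kappa/2-4)$ in the Jordan domain to its left, with the force
point just to the right of $x$. This process visits every point of the
right arc of that domain.
\item[(iv)] In a domain with locally connected boundary, $\SLE_\kappa$
almost surely misses any given point other than its endpoints. For a
boundary point this holds because its prime ends form a set of capacity
zero, while an interval of length $r$ is hit with probability
$O(r^{8/\kappa-1})$.
\end{enumerate}

\subsection{A single curve.}

Let $0<\epsilon<1$, and let $\gamma$ be an $\SLE_\kappa$ in the unit disk
$\D$ from $x=e^{i\pi\epsilon}$ to $y=e^{-i\pi\epsilon}$. The left arc is
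the one through $1$, and has harmonic measure $\epsilon$ from $0$. Let $U$
be the bubble containing $0$, and let $\omega$ be the harmonic measure of
the left arc in $U$, seen from $0$. Let $L$ be the event that $U$ lies to
the left of $\gamma$. Let $P$ be the event that $U$ is a \emph{pocket}: it
lies to the right, and $\partial U$ contains no arc of the unit circle.

\begin{lemma}\label{L1}
$\Prob(P)=a\,\E[(1-\omega)\one_L]$. Since $\omega\le\epsilon$, it follows
that
\begin{equation}\label{ratio}
(1-\epsilon)\,a\le\Prob(P)/\Prob(L)\le a .
\end{equation}
\end{lemma}

\begin{proof}
$L\cup P$ is the event that $0$ lies to the left of the right boundary of
$\gamma$. Condition on a right boundary with this property, and map the
domain to its left onto $\D$, fixing $0$. After a rotation we have the
same picture with a new $\epsilon$. By (iii), $\gamma$ is now an
$\SLE_\kappa(\kappa/2-4)$, and $P$ has become $L^c$. It therefore suffices
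to prove, for this conditional law, that
\begin{equation}\label{goal}
\Prob(L^c)=a\,\E[(1-\omega)\one_L].
\end{equation}
We do so by computing one mean angle in two ways.

\emph{The martingale.} Parametrize $\gamma$ by capacity seen from $0$, up
to the time $\tau$ at which $0$ is disconnected from $y$. Let $D_t$ be the
component of $0$ at time $t$, and let $f_t:D_t\to\D$ be the conformal map
with $f_t(0)=0$, $f_t'(0)>0$. Let $W_t,V_t,O_t$ be continuous arguments of
the images of the tip, the force point and $y$, with $W_0=V_0=\pi\epsilon$
and $O_0=-\pi\epsilon$. In these coordinates the curve is a radial
$\SLE_\kappa(\kappa/2-4,\kappa/2-2)$ \cite{SchW}. Thus, with $\beta$ a
Brownian motion,
\begin{align*}
dW&=\sqrt\kappa\,d\beta+(a-1)\cot\tfrac{W-V}2\,dt+a\cot\tfrac{W-O}2\,dt,\\
dV&=-\cot\tfrac{W-V}2\,dt,\qquad dO=-\cot\tfrac{W-O}2\,dt .
\end{align*}
Hence $W_t+(a-1)V_t+aO_t=\sqrt\kappa\,\beta_t$.

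The difference $W_t-O_t$ is $2\pi$ times the harmonic measure of everything
on the left of the tip, so it tends to $2\pi\one_L$ as $t\uparrow\tau$. The
difference $O_t+2\pi-V_t$ is $2\pi$ times the harmonic measure of the
unvisited part of the right arc. It tends to $0$, because the curve fills
that arc. With $m=O_\tau+\pi$ we obtain
\[
\sqrt\kappa\,\beta_\tau=2am-2\pi\one_{L^c}.
\]
For the unconditioned curve, $\tau$ is the exit time from $(0,2\pi)$ of the
diffusion $d\theta=\sqrt\kappa\,d\beta+2a\cot(\theta/2)\,dt$, and has
finite mean since $\kappa<8$. The conformal map used above can only
decrease $\tau$. So for almost every right boundary $\E\tau<\infty$, $m$ is
integrable, and optional stopping gives
\begin{equation}\label{first}
a\,\E m=\pi\,\Prob(L^c).
\end{equation}

\emph{The meaning of $m$.} Let $\alpha$ be the continuous argument along
$\gamma$, starting from $\pi\epsilon$. On $\partial\D\setminus\{y\}$ let
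$\alpha$ be the argument with values in $(-\pi\epsilon,2\pi-\pi\epsilon)$.
For $t<\tau$ the origin can be joined to $y$ inside $D_t$, so these
definitions give one continuous branch on $\partial D_t\setminus\{y\}$.

The function $u_t(w)=\arg(f_t(w)/w)$, with $u_t(0)=0$, is bounded and
harmonic in $D_t$. On the boundary, $u_t+\alpha$ is the branch of
$\arg f_t$ with values in $(O_t,O_t+2\pi)$. Under harmonic measure from $0$
this branch is uniformly distributed, and $u_t$ has mean zero. So $\alpha$
has mean $O_t+\pi$. Letting $t\uparrow\tau$ gives
\begin{equation}
m=\E[X\mid\gamma],
\end{equation}
where $X$ is the value of $\alpha$ at the point $\zeta$ where an
independent Brownian motion from $0$ leaves $U$.

Almost surely $\gamma$ visits $\zeta$ at most once, so $X$ is unambiguous.
It is enough to check this for the unconditioned curve, in its chordal
parametrization. If $\zeta$ were visited before and after a rational time
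$q$, it would be the point where the Brownian motion first hits
$\gamma[0,q]$. Given that point and $\gamma[0,q]$, the rest of the curve
misses it by (iv).

\emph{Time reversal.} Let $\gamma^*$ be the complex conjugate of the
reversed curve. By (i) it has the law of $\gamma$, and it has the same
values of $\one_L$ and $\omega$. Let $X^*$ be its angle at $\bar\zeta$.

Closing $\gamma$ with the left arc gives a loop of winding number $\one_L$
about $0$. So $\alpha$ ends at $-\pi\epsilon+2\pi\one_L$, and therefore
$X^*=2\pi\one_L-X$ when $\zeta\in\gamma$. Otherwise $\zeta$ is on the left
arc, which is possible only on $L$, and then $X^*=-X$. Averaging over
$\zeta$ gives $m+m^*=2\pi(1-\omega)\one_L$. Hence
$\E m=\pi\E[(1-\omega)\one_L]$, and together with (\ref{first}) this proves
(\ref{goal}).
\end{proof}

\subsection{Loops that cut off a point.}

Take a nested $\CLE_\kappa$ in $\D$. Let $\gamma_1$ be the outermost loop
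that winds around $0$, and let $U_1$ be the component of $0$ in its
complement. Let $n$ be the number of loops other than $\gamma_1$, not
contained in $\overline{U_1}$, whose filling contains $0$.

\begin{lemma}\label{L2}
$\Prob(n=k)=g(1-g)^k$ for $k\ge0$. In particular $\E n=a$.
\end{lemma}

\begin{proof}
We recall the construction of the ensemble \cite{Sh,SSW,MSW}. The
exploration $\eta$ aimed at $0$ is a radial $\SLE_\kappa(\kappa-6)$, with
the force point starting just to the left of the tip. Let $D_t$ be the
component of $0$. Let $\theta_t$ be $2\pi$ times the harmonic measure of
the left arc, which runs from the tip to the force point. If $T$ is the
first time that $\theta=2\pi$, then $D_T=U_1$.

Each excursion $[\sigma,\tau]$ of $\theta$ from $0$, up to time $T$, traces
the first part of a different loop, the last being $\gamma_1$. At a
stopping time $s$ inside an excursion, the rest of the loop is a chordal
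$\SLE_\kappa$ in $D_s$ from the tip to the force point. The excursion ends
when this curve disconnects $0$ from its target. It ends at $2\pi$ if $0$
is on the left, and at $0$ otherwise.

We show in the Appendix that $n$ is the number of excursions with $\tau<T$
and
\begin{equation}\label{closed}
\partial D_\tau\subset\eta[s,\tau]\quad\text{for some }s>\sigma .
\end{equation}

Fix $\epsilon$. For each excursion that reaches $2\pi\epsilon$, let $s$ be
the first time it does so. By the strong Markov property and conformal
invariance, the continuations from these times are independent copies of
the curve in Lemma \ref{L1}. The sequence stops at the first outcome $L$.
The number $n_\epsilon$ of earlier outcomes $P$ is therefore geometric,
with mean $\Prob(P)/\Prob(L)$.

An outcome $P$ means that $\tau<T$ and
$\partial D_\tau\subset\eta[s,\tau]$. Indeed, any other right bubble has an
arc of $\partial D_s$ on its boundary, and by (iv) the curve misses
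harmonic-almost every point of that arc. As $\epsilon\downarrow0$ the time
$s$ decreases to $\sigma$, so $n_\epsilon\uparrow n$. By (\ref{ratio}), $n$
is geometric with mean $a=(1-g)/g$.
\end{proof}

\subsection{Relation between the loop count and $C$.}

Let $\nu$ be a measure on loops that is invariant under translations and
dilations. Write $\gamma=z+s\gamma_0$, where $s$ is the diameter and $z$,
the \emph{anchor}, is the lower left corner of the bounding box. Then
$\nu=d^2z\;s^{-3}ds\;\Pi(d\gamma_0)$ for a measure $\Pi$ on shapes.
Integration over $s$ shows that $\{S>A\}$ has mass $\Pi[S]/2A$ per unit
area.

Let $G(\gamma)$ be a set that moves with $\gamma$ under translations and
dilations. Let $r(\gamma)$ be a length, positive and finite when
$0\in G(\gamma)\setminus\gamma$, with $r(s\gamma)=s\,r(\gamma)$. For loops
of zero area, the substitution $z=-su$ gives
\begin{equation}\label{transport}
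\nu\big(0\in G(\gamma),\ e^{-1}<r(\gamma)\le1\big)
=\int\Pi(d\gamma_0)\int_{G(\gamma_0)}d^2u=\Pi[\,|G|\,].
\end{equation}

Now let $\nu$ be the intensity measure of whole-plane $\CLE_\kappa$
\cite{MWW}, so that $C_S=\Pi[S]/4$. Let $r(\gamma)$ be the conformal radius
from $0$ of the component of $0$ in $\mathbb C\setminus\gamma$. For each
successive loop winding around $0$, that component contains an independent
nested $\CLE_\kappa$. The values of $-\log r$ for these loops thus form a
renewal sequence, whose steps have the law of $T$. From \cite{SSW},
\[
\E e^{pT}=\frac{-\cos\pi g}{\cos\big(\pi\sqrt{(1-g)^2+2gp}\,\big)}
\quad(p\le0),\qquad\text{so}\qquad
\E T=\frac{\pi g}{(g-1)\cot\pi g}.
\]

Each step contributes one loop with $0\in H(\gamma)$ and $1+n$ loops with
$0\in F(\gamma)$. Count these loops in the range $e^{-t}<r\le1$ and divide
by $t$. By the law of large numbers and Lemma \ref{L2}, the results tend
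almost surely to $1/\E T$ and $(1+a)/\E T$. The counts in successive unit
intervals of $\log r$ are stationary and nonnegative. By the ergodic
theorem their means equal these limits, and (\ref{transport}) gives
\[
4C_{\rm hull}=\frac1{\E T},\qquad 4C_{\rm fill}=\frac{1+a}{\E T}.
\]
The first equation is (\ref{hull}). The second proves Theorem \ref{T1}.
\qed

\section{Other area measures for percolation.}\label{sec3}

\subsection{Reduction to a Brownian bridge.}

The Brownian loop measure is
\[
\mu=\int d^2z\int_0^\infty\frac{dt}{2\pi t^2}\;
\mathrm{Law}\big(z+\sqrt t\,b\big).
\]
It is conformally invariant \cite[Prop.~6]{LW}. Under $\mu$ the set
$\{S>A\}$ has mass $\E S(b)/2\pi A$ per unit area, so its shape measure
satisfies $\Pi[S]=\E S(b)/\pi$.

Werner \cite[Prop.~3]{We} proved that, up to a constant factor, there is at
most one nontrivial measure on simple loops whose restrictions to simply
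connected domains are conformal images of one another. He showed that the
outer boundaries of loops under $\mu$ give such a measure. Using the
scaling limit of \cite{CN}, he showed that the outer boundaries of
percolation clusters give one too.

For $\kappa=6$ there is therefore a constant $c$ such that
$C_S=c\,\E S(b)$ whenever $S$ depends only on the filling. One value of $S$
determines $c$. Garban and Trujillo Ferreras \cite{GT} proved that
$\E|F(b)|=\pi/5$, and Theorem \ref{T1} gives $C_{\rm fill}=\sqrt3/16\pi$.
Hence $c=5\sqrt3/16\pi^2$, which is (\ref{master}). The convex hull of $b$
has mean area $\pi/3$ \cite{Go}, which gives (\ref{conv}).

\subsection{The covering disk.}

Let $K(\gamma)$ be the convex hull of $\gamma$, and let $B(\gamma)$ be its
smallest closed covering disk. An \emph{edge} is a maximal segment $e$ in
$\partial K$. On the outer side of each edge, erect the open half-disk with
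diameter $e$. It consists of the points beyond $e$ from which $e$ is seen
at an obtuse angle. All of $K$ is seen from an outside point at an angle
less than $\pi$, so these half-disks are disjoint. Their union $Y(\gamma)$
has area $\frac\pi8\sum_e|e|^2$.

Inversion turns $B\setminus K$ into $Y$, in the following sense.

\begin{lemma}\label{L3}
Suppose $0\notin\gamma$, and let $\gamma'=1/\gamma$. Then
\[
0\in\operatorname{int}B(\gamma)\setminus K(\gamma)
\ \Longrightarrow\ 0\in Y(\gamma')
\ \Longrightarrow\ 0\in B(\gamma)\setminus K(\gamma).
\]
\end{lemma}

\begin{proof}
Inversion maps a closed half-plane not containing $0$ to a disk with $0$ on
its boundary. Also, the triangles $0,p,q$ and $0,1/q,1/p$ are similar.

Suppose $0\in\operatorname{int}B(\gamma)\setminus K(\gamma)$. Then $\gamma$
lies on one side of a line through $0$, and so does $\gamma'$. Take the
point of $K(\gamma')$ nearest to $0$, and the supporting line through it
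perpendicular to its direction. This line meets $K(\gamma')$ in a segment
$[p,q]$ with $p,q\in\gamma'$, where possibly $p=q$. The supporting
half-plane is mapped to a disk $D\supset\gamma$ with
$0,1/p,1/q\in\partial D$.

The angles of the triangle $0,p,q$ at $p$ and $q$ are not obtuse. If the
angle at $0$ were not obtuse either, $D$ would be the unique smallest disk
covering $0,1/p,1/q$. (When $p=q$, the points $0$ and $1/p$ are antipodal.)
But $B(\gamma)$ covers these points and is no larger than $D$. This would
give $B(\gamma)=D$, which is impossible since $0\in\partial D$. So the
angle at $0$ is obtuse, and $0\in Y(\gamma')$.

Next suppose that $0$ lies in the half-disk on an edge $[p,q]$ of
$K(\gamma')$, and form $D$ from that edge. Then $0$ is an extreme point of
$D$ that is not in $\gamma$, so $0\notin K(\gamma)$. The obtuse angle puts
$0$ on the minor arc of $\partial D$ between $1/p$ and $1/q$. A disk no
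larger than $D$ that contains both ends of this arc contains the whole arc.
So $0\in B(\gamma)$.
\end{proof}

Apply (\ref{transport}) to $\mu$ twice: to $B\setminus K$ with
$r=\max|\gamma|$, and to $Y$ with $r=\min|\gamma|$. Inversion preserves
$\mu$ and replaces one of these lengths by the reciprocal of the other.
Lemma \ref{L3} therefore gives
\begin{equation}\label{diskid}
\E|B(b)|=\E|K(b)|+\frac\pi8\,\E\sum_e|e|^2 .
\end{equation}

The last mean follows from Baxter's cyclic argument \cite{Ba}, as used for
open walks in \cite{SS}. Consider the hull of the points $b(i/M)$, with $i$
taken modulo $M$. Fix $i$ and $1\le k<M$, and consider the segment from
$b(i/M)$ to $b((i+k)/M)$. It is a counterclockwise edge for exactly one
cyclic order of the $k$ steps it spans, combined with exactly one cyclic
order of the other $M-k$ steps. These reorderings change neither the law
nor the segment. The segment has mean square length $2k(M-k)/M^2$, so for
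this polygon
\[
\E\sum_e|e|^2=\sum_{k=1}^{M-1}\frac M{k(M-k)}\cdot\frac{2k(M-k)}{M^2}
=\frac{2(M-1)}M .
\]

To let $M\to\infty$, we check that almost surely no supporting line touches
$b$ at three points. Fix three separated rational time intervals and a
direction, and take the maximum of the projection of $b$ on each interval.
The two differences of these maxima have a bounded joint density, because
of the Gaussian increments between the intervals. So both are smaller than
$\delta$ with probability $O(\delta^2)$. The maxima are Lipschitz in the
direction, with constant $\max|b|$. A union bound over $O(1/\delta)$
directions proves the claim.

It follows that the long edges of the polygons converge, one for one, to
the edges of $K(b)$. Edges shorter than $\delta$ contribute at most
$\delta$ times the perimeter of $K(b)$, and the whole sum is at most the
square of that perimeter. Dominated convergence gives
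$\E\sum_e|e|^2=2$. By (\ref{diskid}),
\begin{equation}
\E|B(b)|=\frac\pi3+\frac\pi4=\frac{7\pi}{12},
\end{equation}
and (\ref{disk}) follows.

\subsection{The covering square.}

Here $S(b)=\max(R_1,R_2)^2$, where $R_1$ and $R_2$ are the ranges of the
two coordinates. They are independent, with Kuiper's distribution
\cite{Ku}:
\[
\Prob(2R_i^2\le u)=\Phi(u)=\sum_{k\in\mathbb Z}(1-2k^2u)e^{-k^2u}.
\]
All the termwise integrations below are absolutely convergent. They give
$\int_0^\infty(1-\Phi)\,du=\pi^2/3$ and
\[
h(v):=\int_0^\infty e^{-v^2u}\Phi(u)\,du
=\sum_{k\in\mathbb Z}\frac{v^2-k^2}{(v^2+k^2)^2}
=\frac{\pi^2}{\sinh^2\pi v}.
\]
Write $1-\Phi^2=(1-\Phi)+\Phi(1-\Phi)$, and expand the last factor. Then
\[
2\,\E S(b)=\int_0^\infty(1-\Phi^2)\,du
=\frac{\pi^2}3-2\sum_{l\ge1}\big(h(l)+l\,h'(l)\big)
=\frac{\pi^2}3\,\frac d{dt}\big[tE_2(it)\big]_{t=1},
\]
where $E_2(it)=1-6\sum_{l\ge1}\sinh^{-2}(\pi lt)$ is the Eisenstein series.

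Ramanujan's equation reads $\frac d{dt}E_2(it)=-\frac\pi6(E_2^2-E_4)$. With
the classical values $E_2(i)=3/\pi$ and $E_4(i)=3\Gamma(1/4)^8/(2\pi)^6$,
it gives
\begin{equation}
\E S(b)=\frac\pi4+\frac{\pi^3}{36}E_4(i)
=\frac\pi4+\frac{\Gamma(1/4)^8}{768\pi^3}.
\end{equation}
This proves (\ref{square}) and completes the proof of Theorem \ref{T2}.
\qed

\section{Lattice results.}\label{sec4}

\subsection{Site percolation on the triangular lattice.}

Shrink the lattice by a factor $\delta=A^{-1/2}$. Up to a factor
$1+O(\delta)$, $AN(A)$ is the mean number of black clusters that have $S>1$
and are anchored in the unit square. By colour symmetry this is half the
mean number of such clusters of either colour. Each of them is represented
by its external hull, whose diameter is at least a positive constant.

The Russo--Seymour--Welsh (RSW) and van den Berg--Kesten inequalities give
two bounds, uniform in $\delta$. First, the number of such hulls in a
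bounded region has a bounded second moment. Second, the mean number
anchored in the unit square with diameter above $R$ is $O(R^{-2})$.

By \cite{CN} we can couple the models so that the macroscopic hulls in a
bounded region converge uniformly, one for one, to the loops $\gamma$ of
$\CLE_6$. By scale and translation invariance, almost surely no limit loop
has $S=1$ or has its anchor on the edge of the square. It remains to show
that the area assigned to a cluster converges in probability to
$S(\gamma)$. For the convex hull, disk and square this is immediate,
because these areas are continuous in the Hausdorff metric.

For the filled area we must show that a fjord which closes in the limit is
already closed at lattice scale. This is the six-arm argument of
\cite{ADA}; compare \cite[Sec.~2]{NQSZ}. Let $\mathcal C$ be the cluster,
say black, and let $F_\delta$ be its filled set. If $z\notin F(\gamma)$,
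then $z\notin F_\delta$ for small $\delta$. The loop $\gamma$ has zero
area. By Fubini's theorem it therefore suffices to show, for fixed $z$ and
$d>0$, that the following event has probability tending to zero: some loop
in the bounded region has
\[
z\in F(\gamma),\qquad \operatorname{dist}(z,\gamma)>d,\qquad
z\notin F_\delta .
\]

On this event there is a self-avoiding path $\lambda$ of hexagons from $z$
to infinity, none of which is in $\mathcal C$ or adjacent to it. Since
$\gamma$ separates $z$ from infinity, $\arg(\cdot-z)$ has no continuous
branch on its trace. So some arc of $\gamma$ starts and ends at one point
$w$ and winds around $z$. Fix $\epsilon<d/10$. For small $\delta$, the
corresponding arc of the lattice hull, closed by a segment within distance
$\epsilon$ of $w$, also winds around $z$. Hence every path from $z$ to
infinity that avoids $\mathcal C$ comes within $\epsilon$ of $w$.

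In particular $\lambda$ crosses the annulus $2\epsilon<|\cdot-w|<d/2$
inwards and then outwards. Its first and last crossings cut the annulus
into two sectors. Each sector contains a radial crossing by $\mathcal C$.
Otherwise we could join the two crossings of $\lambda$ inside that sector,
avoiding $\mathcal C$ and staying away from $w$.

There are four gaps between a crossing by $\mathcal C$ and a crossing by
$\lambda$. No black path in a gap joins the former to a neighbour of the
latter, so each gap contains a white radial crossing. We have found six
disjoint arms, not all of one colour. Their exponent is $35/12$, whatever
the order of the colours \cite{SW,No}. As $\delta\to0$, the probability of
finding them anywhere in the bounded region is thus at most
$\epsilon^{-2+35/12+o(1)}$. Letting $\epsilon\to0$ proves Theorem \ref{T3}.
\qed

\subsection{FK clusters on the square lattice.}

Convergence of the FK loops to $\CLE_\kappa$ is proved for $Q=2$ in
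\cite{KS}, and for all $1\le Q<4$ in the recent preprint \cite{OAI}. Grant
this convergence. The first part of the argument above then applies, with
self-duality in place of colour symmetry and the RSW estimates of
\cite{DST}. It gives (\ref{conv})--(\ref{square}) for bond percolation.

It also gives Theorem \ref{T1} for $1\le Q<4$ in the following form.
Thicken each cluster by $\epsilon$ times its diameter before filling it,
and let $A\to\infty$ and then $\epsilon\to0$. The resulting area lies
eventually between those of the limit loop thickened by $\epsilon/2$ and
by $2\epsilon$ times its diameter, and both decrease to $|F(\gamma)|$. For
these models we have not proved the version in which the thickening is a
fixed number of lattice spacings.

\subsection{Comparison with published estimates.}

Table \ref{tab} compares the exact values with the early estimates quoted
in \cite{CZ}; we report no new simulations. Those estimates are given
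without error bars, and all but the one for the square were obtained
indirectly. They exceed the exact values by about 3 to 7 per cent. The
estimate for the hull from the same study is high by a similar amount, and
in that case the precise simulations of \cite{CZ} agree with the exact
value.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
area measure & $C$ (exact) & $C/C_{\rm hull}$ & early estimate\\ \hline
hull \cite{CZ} & $0.022972\ldots$ & $1$ & $0.024$\\
filled (Grossman--Aharony) & $0.034458\ldots$ & $3/2$ & $0.037$\\
convex hull & $0.057430\ldots$ & $5/2$ & ---\\
covering disk & $0.100502\ldots$ & $35/8$ & $0.104$\\
covering square & $0.111834\ldots$ & $4.868\ldots$ & $0.115$\\ \hline
\end{tabular}
\end{center}
\caption{Amplitudes for percolation.}\label{tab}
\end{table}

\section{Conclusions.}\label{sec5}

All four percolation amplitudes listed by Cardy and Ziff are now known
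exactly. Any other amplitude that depends only on the outer boundary
reduces, by (\ref{master}), to an average over one Brownian bridge.

An equivalent statement is that, in the scaling limit, the outer boundaries
of the clusters of one colour have $5\sqrt3/8\pi$ times the intensity of
the outer boundaries of Brownian loops. This number is half of
$dc/dQ=5\sqrt3/4\pi$, the derivative of the Potts central charge at $Q=1$,
which also governs the excess number of clusters \cite{KZ}. That is what
one expects if a loop soup of intensity $c/2$ carries central charge $c$.
The proof makes no use of this heuristic, so the agreement is an
independent check on the factor $\kappa/4$ at $\kappa=6$.

For general $\kappa$, Theorem \ref{T1} says that the closed fjords make up
a fraction $1-g$ of the mean filled area. This fraction vanishes as
$Q\to4$, where the loops become simple. The disk and square amplitudes for
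$Q\ne1$ are not determined here, because the reduction to Brownian loops
uses the locality of percolation.

\section*{Appendix. Separating loops and excursions.}

We justify the criterion (\ref{closed}). The corresponding description of
the first separating loop is used in \cite{NQSZ}.

\emph{Jordan domains.} Choose as a target the boundary point opposite the
tip in harmonic measure. By target invariance \cite{SchW}, $\eta$ is a
chordal $\SLE_\kappa(\kappa-6)$ until it disconnects $0$ from this target.
Repeat the construction in the remaining domain. The duration of each step
is stochastically bounded below, so $T$ is reached in finitely many steps.

By (ii) and induction, every step takes place in a Jordan domain, and every
bubble cut off by time $T$ is a Jordan domain. So is $D_\sigma$ at the
start $\sigma$ of each excursion. At that time the tip is at the force
point, so $\partial D_\sigma$ consists of the right boundary of the current
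Loewner hull and an arc of the boundary of the current Jordan domain.

\emph{Loops not traced by an excursion.} By the branching construction,
such a loop lies either in $\overline{U_1}$ or in the closure of a bubble
cut off by time $T$. In the second case the origin lies outside a closed
Jordan domain containing the loop. The exterior of that domain is
connected, so the filling of the loop does not contain $0$.

\emph{Loops traced by an excursion with $\tau<T$.} If (\ref{closed}) holds,
then $D_\tau$ is a bounded domain whose boundary lies on the loop. So the
filling contains $0$.

For the converse, take a rational $s\in(\sigma,\tau)$. Starting from the
tip, the right arc of $\partial D_s$ consists of the right side of
$\eta[\sigma,s]$, followed by an arc of $\partial D_\sigma$. By (iv) the
curve does not hit their junction. At time $\tau$ it closes the bubble
containing $0$, in one of two ways.

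It may hit its own past, either after time $s$ or on the first of these two
arcs. Then the point hit was traced at a time $s'>\sigma$, and
$\partial D_\tau\subset\eta[s',\tau]$. So (\ref{closed}) holds.

Otherwise it hits the second arc. Then $\partial D_\tau$ contains an open
arc of $\partial D_\sigma$ that the loop never visits. The loop lies in the
closed Jordan domain $\overline{D_\sigma}$, so a path from $0$ can leave
through this arc and reach infinity without meeting it. The filling then
does not contain $0$. \qed

\end{document}
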